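\documentclass[10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand\ZZ{\mathbb Z}
\newcommand\FP{\mathbb F_p}
\newcommand\PP{\mathbb P}
\newcommand\tH{\widehat H}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Nm}{Nm}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theor}[defin]{Theorem}
\newtheorem{lemm}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{corr}[defin]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[defin]{Remark}

\title{\textsc{Non-normal reduction of the moduli of ordinary curves at every prime}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every prime $p$, including $2$ and $3$, and every large enough genus $g$, the fibre at $p$ of the coarse moduli scheme of smooth curves over $\ZZ$ is not normal. It is therefore not the coarse moduli space of curves in characteristic $p$. The failure already occurs where the Hasse invariant is invertible, which cannot happen for abelian varieties. The obstruction is local at the wildly ramified points of a curve, and we detect it by Tate cohomology.
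\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Chronology}

Moduli of curves of genus greater than one were first constructed over the integers in 1960, when Igusa \cite{Ig} treated genus $2$. Mumford \cite{GIT} obtained a coarse moduli scheme $M_g$ over $\ZZ$ for all $g$ in 1965. Since Deligne and Mumford \cite{DM}, one views it as the coarse space of a smooth stack $\mathcal M_g$. There are thus two candidates for a moduli variety in characteristic $p$.

\begin{defin}
Let $M_{g,p}$ be the coarse space of $\mathcal M_g\otimes\FP$. We say that $M_g$ \emph{commutes with reduction modulo $p$} if the canonical morphism
\[ \nu : M_{g,p}\longrightarrow M_g\otimes\FP \]
is an isomorphism.
\end{defin}

The morphism $\nu$ is finite and bijective on geometric points. It is an isomorphism near every curve whose automorphism group has order prime to $p$ (cf.\ \cite{AOV}). It is also an isomorphism for the $j$-line and, by Igusa's equations, in genus $2$, although wild automorphisms occur there. Whether it is always an isomorphism is a folklore question. Base change for coarse spaces is discussed at length by Katz and Mazur \cite[Ch.~8]{KM} in the case of modular curves, for some of which \v Cesnavi\v cius \cite{Ce} showed that it fails. We know of no published counterexample for $M_g$.

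Wild automorphisms have mostly been studied through the deformations which preserve them. Green and Matignon \cite{GM}, and Bertin and M\'ezard \cite{BM}, reduce this study to the ramification points, and Cornelissen and Kato \cite{CK} carry it out for ordinary curves. These works describe the \emph{fixed locus} of a group in a deformation space. The question above concerns the \emph{quotient} of that space.

\subsection{Results}

Recall that a curve in characteristic $p$ is ordinary if its Hasse invariant is non-zero.

\begin{theor}\label{main}
Let $p$ be a prime. Suppose that $g\geq 122$ if $p=2$, and that $g\geq (p^2+1)^2$ if $p$ is odd. There is an ordinary smooth curve of genus $g$ at which $M_g\otimes\FP$ is not normal. In particular $M_g$ does not commute with reduction modulo $p$.
\end{theor}

We do not claim that these bounds on $g$ are optimal. On the ordinary locus of the moduli of principally polarized abelian varieties, the analogue of $\nu$ is always an isomorphism, cf.\ Remark \ref{remAg}.

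Let $\lambda$ be the determinant of the Hodge bundle. For elliptic curves the Hasse invariant does not lift in level one if $p=2$ or $3$, but every form of weight divisible by $12$ lifts. Here no such remedy exists.

\begin{corr}\label{cor}
For $p$ and $g$ as above, there is an $N>0$ such that the reduction map
\[H^0(\mathcal M_g\otimes\ZZ_p,\lambda^{Nj})\longrightarrow H^0(\mathcal M_g\otimes\FP,\lambda^{Nj})\]
is not surjective for any $j\geq1$.
\end{corr}

Both statements come from one in genus $0$. Put $G=(\ZZ/2)^3$ if $p=2$ and $G=(\ZZ/p)^2$ otherwise. Let $k$ be an algebraically closed field of characteristic $p$, and $W=W(k)$. Let $A$ be the coordinate ring of the affine $W$-scheme $M_{0,G}$ of configurations $(x_\gamma)_{\gamma\in G}$ of distinct points of $\PP^1$, modulo $\mathrm{PGL}_2$. The group $G$ acts on $A$ by translating the indices, and diagonally on the tensor powers of $A$ over $W$.

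\begin{theor}\label{local}
If $p=2$, then $H^1(G,A^{\otimes 9})\neq0$. If $p$ is odd, then $H^1(G,A^{\otimes r})\neq 0$ for at least one $r\in\{1,4\}$.
\end{theor}

\subsection{Construction}

Let $R$ be the deformation ring of a curve with automorphism group $G$. Lift an invariant element of $R/p$ to $f\in R$ and divide $\gamma f-f$ by $p$. This gives a class in $H^1(G,R)$, which is the obstruction to finding an invariant lift. We must show that this group can be non-zero.

We prove that $R$ has an equivariant retract which is a completed tensor product, with one factor for each of a chosen set of fixed points of $G$. As a curve can have many fixed points, we are free to take tensor powers. This is useful because the vanishing of $H^1$ is preserved by tensor products of permutation modules, but not by tensor products in general. Now $A$ is a union of permutation modules for each proper subgroup of $G$, and it fails to be one for $G$ itself. Tensor powers amplify this defect until it appears in degree $1$. For $p=2$ we see this with explicit linear forms on $A/2A$. For odd $p$ we show that, unless $H^1(G,A)$ is already non-zero, one of Dade's endo-permutation lattices \cite{Dade} splits off from $A$ after a flat base change.

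Section \ref{s2} fixes notation and describes $A$ as a module over the proper subgroups. Sections \ref{s3} and \ref{s4} prove the two cases of Theorem \ref{local}. Section \ref{s5} constructs the retract, and Section \ref{s6} the curves. The appendix lists the standard facts on Tate cohomology that we use.

\section{Notation and first reductions}\label{s2}

We keep $k,W,G,A$ as above and put $q=|G|$. We write $\overline N=N/pN$, and $\tH^i$ for Tate cohomology. For a subgroup $V$, $\tr_V$ is the transfer from $V$ to $G$ and $\Nm_V(f)=\prod_{v\in V}vf$. If $H$ has order $p$, the \emph{Brauer quotient} $N(H)=\tH^0(H,N)$ is a $G/H$-module.

\begin{lemm}\label{crit}
Let $C/k$ be a smooth curve of genus $g\geq3$, with deformation ring $R$ over $W$ and automorphism group $\Gamma$. If $H^1(\Gamma,R)\neq0$, then $\nu$ is not an isomorphism at $C$ and $M_g\otimes\FP$ is not normal there.
\end{lemm}

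\begin{proof}
Coarse spaces commute with flat base change. So the completed local rings at $C$ of $M_g\otimes k$ and $M_{g,p}\otimes k$ are $R^\Gamma/p$ and $\overline R^{\,\Gamma}$. They fit in an exact sequence
\[0\to R^\Gamma/p\to \overline R^{\,\Gamma}\to H^1(\Gamma,R)[p]\to0,\]
whose last term is non-zero because $H^1(\Gamma,R)$ is killed by a power of $p$. Finally $\nu$ is finite, has integral source, and is an isomorphism over the dense open set of curves without automorphisms. It is thus an isomorphism over every normal point.
\end{proof}

Let $Z\subset M_{0,G}\otimes k$ be the reduced fixed locus of $G$. At a fixed point, $G$ acts on the configuration through an embedding in $\mathrm{PGL}_2(k)$, whose image is conjugate to a group of translations. So $Z(k)$ consists of the configurations $x_\gamma=\rho(\gamma)$, where $\rho:G\to k$ is an injective homomorphism.

Let $V\subset G$ have index $p$, and let $A_V$ be the ring of $M_{0,V}$. Choose distinct $v_1,v_2,v_3\in V$, and representatives $\gamma$ of the non-zero cosets of $V$. For $v\in V$, let $z_{\gamma+v}$ be the coordinate of $x_{\gamma+v}$ when $x_{v+v_1},x_{v+v_2},x_{v+v_3}$ are placed at $0,1,\infty$. The group $V$ permutes these functions freely, and
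\begin{equation}\label{prod}
A=\big(A_V\otimes W[z_{\gamma+v}]\big)[1/\delta],
\end{equation}
where $\delta$ expresses that the points are distinct. We may take $\delta$ of the form $\Nm_V(\delta')$.

\begin{lemm}\label{perm}
The ring $A$ is an increasing union of permutation $W[V]$-modules. Hence $H^1(V,A^{\otimes r})=0$ for all $r$. If $p$ is odd, then $A_V(V)=k$.
\end{lemm}

\begin{proof}
By \eqref{prod} it suffices to treat $A_V$. If $p=2$, then $V$ acts trivially on $A_V$, since the Klein group preserves the cross-ratio.

Let $p$ be odd, and view $V=\ZZ/p$ as the vertices of a regular polygon. Let $[i,j]$ be the determinant of the homogeneous coordinates of $x_i$ and $x_j$. Let $L_d$ be spanned by the products of such brackets in which each index occurs $2d$ times. Then $A_V=\bigcup_n\Delta^{-n}L_{n(p-1)}$, where $\Delta=\prod_{i\neq j}[i,j]$. By Kempe's theorem, which is valid over $\ZZ$ (see \cite{HMSV}), the products whose chords do not cross form a basis of $L_d$. Rotation permutes them up to sign, and the signs can be removed since $p$ is odd. A diagonal of the polygon crosses one of its rotates, so the only fixed basis element is $\prod_i[i,i+1]^d$. Thus $L_d(V)=k$. Multiplication by $\Delta$ is non-zero on these lines, as one sees by evaluating at the configuration $x_i=i$ over $k$.
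\end{proof}

\begin{lemm}\label{supp}
Let $N=A^{\otimes r}$, and let $\mathfrak t=\sum_V\tr_V(N^V)\subset N^G$, where $V$ runs through the subgroups of index $p$. The zero locus of $\mathfrak t$ lies in the image of $Z^r$. If $H^1(G,N)\neq0$, then $H^1(G,\widehat N_x)\neq0$ for some $x\in Z^r(k)$, where $\widehat N_x$ is the completed local ring.
\end{lemm}

\begin{proof}
We have $p\in\mathfrak t$. Let $x$ be a $k$-point with stabilizer $G_x\neq G$. Choose $f$ equal to $1$ at $x$ and to $0$ on the rest of its orbit. Then $\tr_{G_x}\Nm_{G_x}(f)\in\mathfrak t$ equals $1$ at $x$, which proves the first claim. By Lemma \ref{perm} and the projection formula, $\mathfrak t$ kills the finite $N^G$-module $H^1(G,N)$. It remains to complete at a closed point of its support.
\end{proof}

\section{The case of characteristic 2}\label{s3}

Here $G=(\ZZ/2)^3$ and $H^*(G,k)=k[\theta_1,\theta_2,\theta_3]$. For $V$ of index $2$, let $\theta_V\in H^1(G,\mathbb F_2)$ be the character with kernel $V$. For every $k[G]$-module $M$ there is an exact sequence
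\begin{equation}\label{gys2}
\tH^{i-1}(G,M)\xrightarrow{\theta_V}\tH^i(G,M)\xrightarrow{\res_V}\tH^i(V,M)\xrightarrow{\tr_V}\tH^i(G,M)\xrightarrow{\theta_V}\tH^{i+1}(G,M).
\end{equation}

\begin{lemm}\label{forms}
Let $h\in G$ be non-zero. There are a $G$-invariant linear form $\varphi_h:\overline A\to k$ and a class $c_h\in H^3(G,\overline A)$ such that $\varphi_h$ kills the $h$-invariant elements and $\varphi_h(c_h)\neq0$ in $H^3(G,k)$.
\end{lemm}

\begin{proof}
\emph{The form.} Choose a complement $V=\{v_0=0,v_1,v_2,v_3\}$ of $\langle h\rangle$. For $f\in\overline A$, let $\pi f(y_0,\dots,y_3)$ be the value of $f$ at
\[x_{v_i}=y_i,\qquad x_{v_i+h}=y_i+1.\]
This function is invariant under simultaneous translation of the $y_i$. We have $\pi(hf)=\pi f$, and $V$ acts by permuting the $y_i$. Fix $a=(0,a_1,a_2,a_1+a_2)$, with $1,a_1,a_2$ linearly independent over $\mathbb F_2$. Let $\epsilon_0,\dots,\epsilon_3$ be the standard basis of $k^4$. With brackets denoting Taylor coefficients, put
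\[\varphi_h(f)=[t_1^2t_2^2]\,\pi f\big(a+(0,t_1,t_2,t_1+t_2)\big)+\sum_{i=0}^3[t^4]\,\pi f(a+t\epsilon_i).\]
Both terms are $G$-invariant, since $V$ moves any point $(0,y_1,y_2,y_1+y_2)$ by a simultaneous translation.

Suppose that $hf=f$. On the configurations above, $h$ acts as translation by $1$. So $\partial f/\partial x_{v_i}=\partial f/\partial x_{v_i+h}$ there, and $\partial(\pi f)/\partial y_i=0$. Hence $\pi f(a+t)$ is a power series in the $T_i=t_i^2$. Write its quadratic part as
\[\Theta=\sum_i\alpha_iT_i^2+\sum_{i<j}\alpha_{ij}T_iT_j.\]
Then $\varphi_h(f)=\alpha_{12}+\alpha_{13}+\alpha_{23}+\sum_i\alpha_i=\Theta(1,0,0,0)+\Theta(0,1,1,1)$. This is zero because $\Theta$ is translation invariant.

\emph{The class.} Let $U$ be one of the four complements of $\langle h\rangle$, with a basis $u,u'$; for $U=V$ take $v_1,v_2$. Put $\mu=\prod_{v\in V}(x_v+x_{v+h})$, which is $G$-invariant, and
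\[b_U=\mu^{-1}\prod_{\{\gamma,\gamma+u\}\subset U}(x_\gamma+x_{\gamma+u})\prod_{\{\gamma,\gamma+u'\}\subset U+h}(x_\gamma+x_{\gamma+u'})\ \in\ \overline A^{\,U}.\]
The first product is the sum of the $x_\gamma x_{\gamma'}$ over the pairs in $U$ whose difference is not $u$, and similarly for the second. Hence $\mu\tr_U(b_U)$ is the sum of the monomials $\prod_{\gamma\in T}x_\gamma$, where $T$ is the union of a pair in $U$ and a pair in $U+h$ with different differences. These $T$ are exactly the $4$-element subsets of $G$ whose sum is a non-zero element of $U$. A non-zero element of $G$ lies in none or in two of the four complements. Therefore
\[\sum_U\tr_U(b_U)=0.\]
Multiply by $\eta=\prod_{U\neq V}\theta_U$. As $\theta_U\tr_U=0$, we get $\tr_V(b_V\res_V\eta)=0$. By \eqref{gys2}, $b_V\res_V\eta=\res_Vc_h$ for some $c_h$.

Now $\pi b_V=(y_0+y_1)(y_2+y_3)(y_0+y_2)(y_1+y_3)$. It has degree $2$ in each variable, and it equals $y_1^2y_2^2$ at $(0,y_1,y_2,y_1+y_2)$. So $\varphi_h(b_V)=1$, and $\res_V\varphi_h(c_h)=\res_V\eta\neq0$.
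\end{proof}

\begin{proof}[Proof of Theorem \ref{local} for $p=2$]
Let $V=\{0,h_1,h_2,h_3\}$ be a subgroup, and consider the form $\Phi=\varphi_{h_1}\otimes\varphi_{h_2}\otimes\varphi_{h_3}$ on $\overline A^{\otimes3}$. Let $P$ be one of the permutation $W[V]$-modules of Lemma \ref{perm}. If a basis tensor of $\overline P^{\otimes3}$ is fixed by $h_i$, then so is its $i$-th factor, and $\Phi$ kills it. Thus $\Phi$ is supported on the free orbits, and it kills the kernel of $\sum_{v\in V}v$. The latter property passes to the limit $\overline A^{\otimes3}$. It says that the class of $\Phi$ in $\tH^0(G,(\overline A^{\otimes3})^*)$ restricts to zero on $V$. By \eqref{gys2},
\[\Phi=\theta_V\Phi'\quad\text{for some }\Phi'\in\tH^{-1}(G,(\overline A^{\otimes3})^*).\]

Put $N=A^{\otimes9}$, and form the external products
\[\Psi=\Phi'\times\Phi'\times\Phi'\in\tH^{-3}(G,\overline N^*),\qquad c=(c_{h_1}\times c_{h_2}\times c_{h_3})^{\times3}\in H^{27}(G,\overline N).\]
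Their pairing satisfies $\theta_V^3\langle\Psi,c\rangle=\prod_i\varphi_{h_i}(c_{h_i})^3\neq0$. So no non-zero element of $k[\theta_1,\theta_2,\theta_3]$ kills $\Psi$.

Suppose that $H^1(G,N)=0$. The module $N^\vee=\Hom_W(N,W[\frac12]/W)$ is divisible, $N^\vee[2]=\overline N^*$, and $\tH^{-2}(G,N^\vee)=0$ by (A5). Let $\beta$ be the Bockstein of the sequence $0\to N^\vee[2]\to N^\vee[4]\to N^\vee[2]\to0$. On $\tH^{-2}(G,\overline N^*)$ it factors through $\tH^{-2}(G,N^\vee)$, so it vanishes. Hence
\[0=\beta(\theta_i\Psi)=\theta_i^2\Psi+\theta_i\beta(\Psi)\qquad(i=1,2).\]
Eliminating $\beta(\Psi)$ gives $\theta_1\theta_2(\theta_1+\theta_2)\Psi=0$, a contradiction.
\end{proof}

\section{The case of odd characteristic}\label{s4}

Here $G=(\ZZ/p)^2$. The letter $H$ denotes one of the $p+1$ subgroups of order $p$, and $K=G/H$. Let $u_H\in H^2(G,\ZZ)$ be the inflation of a generator of $H^2(K,\ZZ)$, and put $e=\prod_Hu_H$. The class $u_H$ kills transfers from $H$, and the Tate cohomology of modules induced from $H$.

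We call a $G$-module \emph{even} if $H^1(H,N)=0$ for every $H$. Over a field of characteristic $p$, we write $J$ for the indecomposable $K$-module of dimension $p-1$. Both $J^K$ and $J_K$ are lines.

\subsection{Brauer quotients}

The fixed locus $Z$ is a rational curve, on which any one of the functions $z_\gamma$ of \eqref{prod} is a coordinate. Fix one, and put $s=\Nm_G(z_\gamma)$. Then $s|_Z$ generates the subfield $k(Z)^q$ of $q$-th powers. Let $F$ be an algebraic closure of $k(s)$ and $\Lambda=W(F)$. Sending $s$ to its Teichm\"uller representative gives a flat map $W[s]\to\Lambda$. Put
\[B=A\otimes_{W[s]}\Lambda.\]

\begin{prop}\label{brauer}
The $G$-module $B$ is torsion-free and even. Moreover:
\begin{enumerate}
\item there is a $G$-invariant homomorphism of $\Lambda$-algebras $B\to F$;
\item $eH^i(G,B)$ has finite length over $\Lambda$ for every $i\geq0$;
\item for every $H$, the $F[K]$-module $B(H)$ is the direct sum of $F\cdot1$, of $J$ and of a free module.
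\end{enumerate}
\end{prop}

\begin{proof}
The first assertion follows from Lemma \ref{perm} by flatness. An $F$-point of $Z$ above $s$ gives (1). The module $eH^i(G,A)$ is finite over $A^G/\mathfrak t$, which is quasi-finite over $k[s]$ by Lemma \ref{supp}. This gives (2).

For (3), choose a basis $\sigma,\tau$ of $G$ with $H=\langle\sigma\rangle$. Let $Z_H$ be the variety of tuples $(y_i)_{i\in\ZZ/p}$ with $y_i-y_{i'}\notin\FP$ for $i\neq i'$, modulo simultaneous translation. The configurations $x_{i\tau+j\sigma}=y_i+j$ define an $H$-invariant map $A\to\mathcal O(Z_H)$. It induces a $K$-equivariant map $\pi:A(H)\to\mathcal O(Z_H)$, where $K$ permutes the $y_i$ cyclically. By \eqref{prod}, Lemma \ref{perm} and (A1),
\[A(H)=k[\Nm_Hz_\tau,\dots,\Nm_Hz_{(p-1)\tau}][1/\delta].\]
On $Z_H$, the function $z_{i\tau}$ is a M\"obius transform of $y_i-y_0$, and these $p-1$ functions identify $Z_H$ with the open set $\delta'\neq0$ of affine space. Since $\pi$ sends norms to $p$-th powers, it is an isomorphism of $A(H)$ onto $\mathcal O(Z_H)^p$. So $A(H)$ is the localization, at a $K$-invariant element, of
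\[E=k[w_0,\dots,w_{p-1}]/(\textstyle\sum_iw_i),\qquad w_i=(y_{i+1}-y_i)^p.\]

The structure of $E$ is classical \cite{AF}. Put $w=\prod_iw_i$. The polynomial ring is the direct sum of $k[w]$ and a free $K$-module, and $E_1=J$. The cohomology sequence for multiplication by $\sum w_i$ therefore gives
\[\tH^*(K,E)=k[w]\otimes\tH^*(K,k)\ \oplus\ k[w]\otimes\tH^*(K,J).\]
The two summands lie in polynomial degrees $0$ and $1$ modulo $p$. As $p>2$, the second is an ideal of square zero. After localizing, $s$ thus acts on this ideal, and on the quotient by it, through its restriction to $Z$. On $Z$ we have $y_i=y_0+i\mu$ for a coordinate $\mu$, and $w=\mu^q$. So $w$ and $s$ generate the same subfield of $k(Z)$.

After tensoring over $k[s]$ with $F$, the ideal and the quotient therefore become $\tH^*(K,J)$ and $\tH^*(K,F)$. In other words, $F\oplus J\to B(H)$ is an isomorphism on $\tH^*(K,-)$. It is injective, because $\tH^0(K,F\oplus J)$ is the socle of $F\oplus J$. Its cokernel is free by (A2).
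\end{proof}

\subsection{Some lattices}

A \emph{lattice} is a $\Lambda[G]$-module which is free of finite rank over $\Lambda$. A \emph{stable isomorphism} of lattices is a map which is invertible modulo maps factoring through free modules. We write $\Omega$ for the syzygy functor, and abbreviate $\tH^i(G,N)$ to $\tH^i(N)$. We shall use the Gysin sequence of $u_H$, as do Quillen and Venkov \cite{QV}.

\begin{lemm}\label{gysin}
For an even module $N$ there is a functorial exact sequence
\[\tH^{i-2}(N)\xrightarrow{u_H}\tH^i(N)\to E^i_H(N)\to\tH^{i-1}(N)\xrightarrow{u_H}\tH^{i+1}(N),\]
where $E_H^i(N)=N(H)^K$ for even $i$ and $E_H^i(N)=N(H)_K$ for odd $i$. The sequence is compatible with multiplication by $u_{H'}$, which is bijective on $E^*_H(N)$ if $H'\neq H$.
\end{lemm}

\begin{proof}
Let $\tau$ generate $K$, and let $C_H$ be the complex $\Lambda[K]\xrightarrow{\tau-1}\Lambda[K]$ in degrees $0,1$. Its two cohomology groups are $\Lambda$, and its extension class is $u_H$ up to a unit. This gives the sequence, with $E^i_H(N)=\tH^i(C_H\otimes N)$. By Shapiro's lemma this group is an extension of $\tH^i(H,N)^K$ by $\tH^{i-1}(H,N)_K$, and one of the two vanishes. Finally $u_{H'}$ restricts to a periodicity class of $H$.
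\end{proof}

Let $I_H$ be the quotient of $\Lambda[G/H]$ by its invariants. It is a self-dual lattice of rank $p-1$. For odd $m$, put
\[Y=\bigotimes_HI_H,\qquad n=m-p-1,\qquad D_m=\Omega^nY.\]
The integer $n$ is odd. These lattices are defined over $\ZZ_p$, and are among those studied in \cite{Dade}.

\begin{lemm}\label{dade}
Let $m$ be odd.
\begin{enumerate}
\item The lattice $D_m$ is even, and $\dim_FD_m(H)=p-1$ for every $H$.
\item If $N$ is even, every class of $\tH^m(N)$ comes from $\tH^m(D_m)$ under some $G$-map $D_m\to N$.
\item Let $H\neq H'$. No non-zero form in $F[u_H,u_{H'}]$ kills a non-zero element of $\tH^*(D_m)[1/e]$.
\item $H^1(G,D_m^{\otimes4})\neq0$.
\end{enumerate}
\end{lemm}

\begin{proof}
The group $H$ acts trivially on $I_H$. For $H'\neq H$, tensoring with $I_{H'}$ shifts $\tH^*(H,-)$ by one degree. So $\tH^i(H,D_m)=\tH^{i-n+p}(H,\Lambda)^{p-1}$, which gives (1).

Number the subgroups $H_1,\dots,H_{p+1}$, and put $N_l=N\otimes I_{H_1}\otimes\dots\otimes I_{H_l}$. The definition of $I_{H_{l+1}}$ gives an exact sequence
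\[\tH^{m-l-1}(N_{l+1})\to\tH^{m-l}(N_l)\to\tH^{m-l}(H_{l+1},N_l)=\tH^m(H_{l+1},N)=0.\]
So the composite connecting map $\partial:\tH^n(N\otimes Y)\to\tH^m(N)$ is surjective. As $Y$ is self-dual, its source consists of the classes of $G$-maps $\phi:D_m\to N$. By naturality $\partial[\phi]=\phi_*\partial[\mathrm{id}]$. This proves (2).

The connecting maps become bijective when $e$ is inverted. Taking $N=\Lambda$, we see that $\tH^*(D_m)[1/e]$ is a shift of $H^*(G,\Lambda)[1/e]$. So (3) follows from (A3).

The rank of $Y$ is prime to $p$, so $\Lambda$ is a direct summand of $Y\otimes Y^*\simeq Y\otimes Y$. Hence $H^1(G,D_m^{\otimes4})$ contains $\tH^{1-4n}(\Lambda)$. Since $n\neq0$, this is non-zero by (A3).
\end{proof}

\begin{prop}\label{class}
Let $X$ be an even lattice such that $H^1(G,X)=0$ and $X(H)\simeq J$ for every $H$. There are an odd $m\geq3$ and a class $a\in H^m(G,X)$ with the following property: every $\phi:D_m\to X$ whose image in cohomology contains $a$ is a stable isomorphism.
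\end{prop}

\begin{proof}
All the $E^i_H(X)$ have length $1$. Suppose that $\tH^i(X)=0$ for all odd $i>0$. By Lemma \ref{gysin}, in positive even degrees $u_H$ has kernel and cokernel of length $1$. So the $H^i(G,\overline X)$ have bounded dimension, and $p$ divides the rank of $X$ by (A4). But by (A6) a generator of $H$ has trace $p-1$ on $X$, so this rank is $-1$ modulo $p$.

Hence there is a least odd $m>0$ with $\tH^m(X)\neq0$, and $m\geq3$. Let $a\neq0$ be a class of this degree. As $\tH^{m-2}(X)=0$, the image of $a$ generates $E^m_H(X)$ for every $H$. For $H'\neq H$ and $j\geq0$, the image of $u_{H'}^ja$ then generates $E_H^{m+2j}(X)$, so that
\[\tH^{m+2j}(X)=u_H\tH^{m+2j-2}(X)+\Lambda u_{H'}^ja.\]
Let $\phi$ be as in the statement. By induction on $j$, it is surjective on $\tH^i$ for every odd $i>0$. It is also surjective on $E_H^m$, that is, $D_m(H)\to X(H)$ is surjective on $K$-coinvariants. This last map is therefore surjective, and bijective by Lemma \ref{dade}(1).

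Add a free module $L$ to obtain an exact sequence of lattices
\[0\to M\to D_m\oplus L\to X\to0.\]
Then $\tH^*(H,M)=0$ for every $H$, and $\tH^i(M)\to\tH^i(D_m)$ is injective for even $i\geq2$. By Lemma \ref{gysin}, every $u_H$ is bijective on $\tH^*(M)$. Thus $\tH^2(M)$ is a finite-dimensional $F$-vector space which embeds in $\tH^*(D_m)[1/e]$. It is killed by a non-zero form in $u_H,u_{H'}$, namely the homogenized characteristic polynomial of $u_H^{-1}u_{H'}$. By Lemma \ref{dade}(3), $\tH^2(M)=0$.

By inflation, $\tH^i(M)=H^i(K,M^H)$ for $i>0$. By (A6), every non-zero element of $G$ has trace $0$ on $M$. Averaging over a coset of $H$, we see that a generator of $K$ has trace $0$ on $M^H$. By (A6) again, $\tH^1(M)$ and $\tH^2(M)$ have the same length. Both vanish, so $M$ is free by (A2).
\end{proof}

\subsection{Splitting off a lattice}

\begin{prop}\label{split}
Suppose that $H^1(G,B)=0$. There are an odd $m$, a lattice $X$ and $G$-maps $D_m\to B\to X$ whose composite is a stable isomorphism.
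\end{prop}

\begin{proof}
We first remove the trivial and free parts of the Brauer quotients. Put $Q=B/\Lambda$. By Proposition \ref{brauer}(1) it is torsion-free. By the same statement and (A3), $\Lambda\to B$ is injective on cohomology in positive degrees, for $G$ and for each $H$. So $Q$ is even, $\tH^i(B)\to\tH^i(Q)$ is surjective for $i\geq0$, and $Q(H)=J\oplus L_H$ with $L_H$ free over $F[K]$.

Lift a basis of $L_H$ to $Q^H$. This defines a map $P_H\to Q$, where $P_H$ is a direct sum of copies of $\Lambda[G/H]$. Put $P=\bigoplus_HP_H$. As $P_{H'}$ is $H$-free for $H'\neq H$, the module $P$ is even and $P(H)$ maps isomorphically onto $L_H$. Embed $P$ in the free module $P\otimes\Lambda[G]$ by means of $\sum_{\gamma\in G}\gamma$, and define a torsion-free module $Q'$ by
\[0\to P\to Q\oplus(P\otimes\Lambda[G])\to Q'\to0.\]
Then $Q'$ is even and $Q'(H)=J$. For even $i$, restriction embeds $\tH^i(P)$ in $\bigoplus_HP(H)$, which embeds in $\bigoplus_HQ(H)$. So $\tH^i(P)\to\tH^i(Q)$ is injective. Consequently
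\begin{equation}\label{surj}
\tH^i(B)\to\tH^i(Q')\quad\text{is surjective for odd }i>0.
\end{equation}

Next we replace $Q'$ by a lattice. Let $i\geq0$. As $e$ kills $\tH^*(P)$, the group $e\tH^i(Q')$ comes from the cohomology of $Q$, hence from that of $B$. So $e^2\tH^i(Q')$ has finite length by Proposition \ref{brauer}(2). The kernel of $e^2$ has finite length by Lemma \ref{gysin}. Thus $\tH^i(Q')$ has finite length, and $\tH^0(\overline{Q'})$ is finite-dimensional. By (A2), $\overline{Q'}$ is the sum of a free module and a finite-dimensional one. Lift the free part to a free submodule $L\subset Q'$. The quotient $Q'/L$ is torsion-free, and its $p$-adic completion $X$ is a lattice. The map $Q'/L\to X$ is bijective modulo $p$, so $Q'\to X$ is an isomorphism on the Tate cohomology of every subgroup.

By \eqref{surj}, $H^1(G,X)=0$, and Proposition \ref{class} gives a class $a\in H^m(G,X)$. By \eqref{surj} again, $a$ lifts to $H^m(G,B)$. By Lemma \ref{dade}(2), the lift comes from a map $D_m\to B$. The composite $D_m\to B\to X$ is a stable isomorphism by the choice of $a$.
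\end{proof}

\begin{proof}[Proof of Theorem \ref{local} for odd $p$]
Suppose that $H^1(G,A)=0$. Then $H^1(G,B)=0$, and Proposition \ref{split} applies. Let $F'$ be an algebraic closure of $k(s_1,\dots,s_4)$, and choose $k$-embeddings $F\to F'$ sending $s$ to $s_i$. Extending scalars to $\Lambda'=W(F')$ along them gives maps $D_m\otimes\Lambda'\to B_i\to X_i$. Their source does not depend on $i$, because $D_m$ is defined over $\ZZ_p$. Their tensor product is a stable isomorphism which factors through
\[B_1\otimes_{\Lambda'}\dots\otimes_{\Lambda'}B_4=A^{\otimes4}\otimes_{W[s_1,\dots,s_4]}\Lambda'.\]
By Lemma \ref{dade}(4), this module has non-zero $H^1$. The base change is flat, so $H^1(G,A^{\otimes4})\neq0$.
\end{proof}

\section{The case of an arbitrary curve}\label{s5}

The prime $p$ is again arbitrary. In this section a \emph{$G$-curve} is a smooth proper curve $C/k$, possibly disconnected, with an action of $G$ and a finite $G$-stable set $S$ of marked points. We require that every component contain a fixed point of $G$, that $G$ act freely on the complement $U$ of the fixed points, that $S\subset U$, and that $H^0(C,T_C(-S))=0$. The deformation ring $R(C)$ of $(C,S)$, with the action forgotten, is a power series ring over $W$ on which $G$ acts. Let $\widehat C$ be the union of the formal discs at the fixed points.

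A \emph{$G$-ring} is an Artinian local $W$-algebra with residue field $k$, on which $G$ acts by $W$-automorphisms. A \emph{$G$-deformation} of $C$ or $\widehat C$ over a $G$-ring $\mathcal O$ is a deformation together with a \emph{semilinear} action of $G$ lifting the given one. Since $(C,S)$ has no infinitesimal automorphisms, its $G$-deformations correspond to the equivariant maps $R(C)\to\mathcal O$. Put
\[\mathbf H=\Big(\bigoplus_{x\in C\smallsetminus U}k((t_x))\,\partial_{t_x}\Big)\Big/H^0(U,T_C(-S)).\]
This module surjects onto the tangent space $H^1(C,T_C(-S))$. The following is a semilinear version of the local-global principle of \cite{BM,GM}.

\begin{lemm}\label{patch}
The $k[G]$-module $\mathbf H$ is free. Let $\mathcal O'\to\mathcal O$ be a surjection of $G$-rings whose kernel $I$ is killed by the maximal ideal. Let $\mathcal C$ be a $G$-deformation of $C$ over $\mathcal O$, and $\mathcal D$ a $G$-deformation of $\widehat C$ over $\mathcal O'$. Every equivariant isomorphism of deformations $\widehat{\mathcal C}\simeq\mathcal D\otimes\mathcal O$ lifts to an equivariant isomorphism $\widehat{\mathcal C}{}'\simeq\mathcal D$, for some $G$-deformation $\mathcal C'$ lifting $\mathcal C$.
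\end{lemm}

\begin{proof}
The group $G$ acts freely on the affine curve $U$ and on the punctured discs. So both modules in the definition of $\mathbf H$ are cohomologically trivial, and $\mathbf H$ is free by (A2).

Forget the action, and consider the pairs formed by a lift $\mathcal C'$ of $\mathcal C$ and a lift $\widehat{\mathcal C}{}'\simeq\mathcal D$ of the isomorphism. Such pairs exist by smoothness, and have no non-trivial automorphisms. Each is obtained by gluing $\mathcal D$, along the punctured discs, to the essentially unique lift of the marked affine curve $\mathcal C|_U$. Their isomorphism classes thus form a torsor under $\mathbf H\otimes_kI$, on which $G$ acts compatibly. Since $H^1(G,\mathbf H\otimes I)=0$, some class is fixed. As there are no automorphisms, the corresponding pair carries an action of $G$.
\end{proof}

For an injective homomorphism $\rho:G\to k$, let $\PP_\rho$ be the line with the action $x\mapsto x+\rho(\gamma)$, marked by $\rho(G)$. A fixed point of a $G$-curve has \emph{type $\rho$} if its formal disc is equivariantly isomorphic to that of $\PP_\rho$ at $\infty$.

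\begin{prop}\label{retract}
Let $x=(\rho_1,\dots,\rho_r)\in Z^r(k)$, and let $R_x$ be the completed local ring of $A^{\otimes r}$ at $x$. Let $C$ be a $G$-curve having $r$ distinct fixed points of types $\rho_1,\dots,\rho_r$, and suppose that each of its other fixed points has one of these types. Then $R_x$ is a $G$-equivariant retract of $R(C)$. In particular $H^1(G,R_x)$ is a direct summand of $H^1(G,R(C))$.
\end{prop}

\begin{proof}
We have $R_x=R(P)$ for the $G$-curve $P=\coprod_i\PP_{\rho_i}$. The discs of the universal deformation of $P$, repeated as necessary, form a $G$-deformation of $\widehat C$. Applying Lemma \ref{patch} to the quotients $R(P)/\mathfrak m^j$ in turn, we obtain a $G$-deformation of $C$ with these discs, hence an equivariant map $R(C)\to R(P)$. In the same way, the $r$ chosen discs of the universal deformation of $C$ give an equivariant map $R(P)\to R(C)$. It suffices to show that the composite $f:R(P)\to R(P)$ is an automorphism.

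By construction, $f$ classifies a $G$-deformation of $P$ whose discs are equivariantly isomorphic to those of the universal one. Let $T$ be the tangent space, and reduce both deformations to $R(P)/(p,\mathfrak m^2)=k\oplus T^*$. They give two fixed points of the torsor in the proof of Lemma \ref{patch}. Their difference is a $G$-map $T\to\mathbf H$, whose composite with $\mathbf H\to T$ is $df-1$.

Now $T$ is a direct sum of modules of dimension $q-3<|G|$, so it has no free summand. The ideal of endomorphisms of $T$ that factor through a free module therefore contains no non-zero idempotent, and is nilpotent. Hence $df$ is invertible, and so is $f$.
\end{proof}

\section{Globalisation: ordinary curves}\label{s6}

It remains to find curves with prescribed fixed points and no further automorphisms.

\begin{prop}\label{exist}
Let $l\geq1$, let $\rho_1,\dots,\rho_l:G\to k$ be injective homomorphisms, and let $g_0$ be at least the rank of $G$. Over some algebraically closed extension of $k$, there is a connected, unmarked, ordinary $G$-curve $C$ of genus
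\[g=1+q(g_0-1)+l(q-1),\]
with $\Aut(C)=G$ and with exactly $l$ fixed points, of types $\rho_1,\dots,\rho_l$.
\end{prop}

\begin{proof}
An ordinary curve of genus $g_0$ has a connected \'etale $G$-cover $C_0$. Its genus is $1+q(g_0-1)\geq2$, and it is ordinary by the Deuring--Shafarevich formula \cite{Crew}. Choose points $c_1,\dots,c_l$ in distinct free orbits of $\Aut(C_0)$. For each $i$, attach $\PP_{\rho_i}$ to $C_0$ by identifying $\rho_i(\gamma)$ with $\gamma c_i$ for all $\gamma\in G$. We get a stable curve $C_*$ of genus $g$ with an action of $G$.

An automorphism of $C_*$ preserves $C_0$ and sends $c_1$ to some $\gamma c_1$, so it agrees with $\gamma$ on $C_0$. It then agrees with $\gamma$ at $q\geq3$ points of each line, hence everywhere. So $\Aut(C_*)=G$.

The map from $C_*$ to the nodal curve $D=C_*/G$ is \'etale away from the $l$ points at infinity. Choose a projective smoothing of $D$ over $k[[t]]$, and complete it along $D$. Away from the branch points the cover lifts uniquely. On a smooth affine neighbourhood of each branch point the formal deformation is trivial, and there we take the constant lift of the cover. These lifts glue, by uniqueness on the overlaps, and algebraize by Grothendieck's existence theorem.

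Let $C$ be the geometric generic fibre. It is smooth, and its fixed points have the required types. The automorphism scheme of a stable curve is finite and unramified \cite{DM}, so $\Aut(C)$ embeds in $\Aut(C_*)=G$. Finally the Hasse invariant is non-zero at $C_*$, whose Jacobian is an extension of that of $C_0$ by a torus. It is thus non-zero at $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{local} and Lemma \ref{supp}, there is a point $x=(\rho_1,\dots,\rho_r)$ with $H^1(G,R_x)\neq0$. Here $r=9$ if $p=2$, and $r\leq4$ otherwise. This non-vanishing persists when $k$ is enlarged.

Every integer $\geq(q-1)(q-2)$ is a non-negative integral combination of $q$ and $q-1$. So we can write $g=1+q(g_0-1)+l(q-1)$, with $l\geq r$ and $g_0$ at least the rank of $G$, as soon as
\[g\geq1+16+63+42=122\quad(p=2),\qquad g\geq q^2+2q-1\quad(p\text{ odd}).\]
Take the curve $C$ of Proposition \ref{exist}, with $\rho_i=\rho_1$ for $i>r$. By Proposition \ref{retract}, $H^1(\Aut(C),R(C))\neq0$. Lemma \ref{crit} concludes.
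\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A power of $\lambda$ descends to a line bundle $\mathcal L$ on $M_g$. It is ample, since the Hodge bundle is ample on the moduli of abelian varieties and the Torelli morphism is quasi-finite. Replacing $\mathcal L$ by a power, we may assume that $\nu_*\mathcal O\otimes\mathcal L^j$ is globally generated for all $j\geq1$. Some section then has non-zero image in $(\nu_*\mathcal O/\mathcal O)\otimes\mathcal L^j\neq0$. Sections over $\mathcal M_g\otimes\ZZ_p$ descend to $M_g\otimes\ZZ_p$, so this section is not the reduction of one of them.
\end{proof}

\begin{rema}\label{remAg}
Let $\Gamma$ be the automorphism group of an ordinary principally polarized abelian variety. By Serre--Tate theory \cite{Katz}, its deformation space is a formal torus over $W$, on which $\Gamma$ acts by group automorphisms. The deformation ring is thus $\varprojlim_jW[L/p^jL]$ for a $\ZZ_p[\Gamma]$-lattice $L$. Each term is a permutation module of finite rank over $W$, so it has no $H^1$. Inverse limits of finite $W$-modules are exact, so the limit has no $H^1$ either. The exact sequence of Lemma \ref{crit} then shows that the coarse space commutes with reduction modulo $p$ at this point.
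\end{rema}

\appendix

\section{Reminders on Tate cohomology}

Let $\Gamma$ be a finite $p$-group, $F$ an algebraically closed field of characteristic $p$, and $\Lambda=W(F)$. The following facts are standard; see \cite{Brown,Benson}.

\begin{itemize}
\item[(A1)] Tate cohomology commutes with filtered colimits and flat base change. A permutation $\Lambda[\Gamma]$-module has no $H^1$. If $|\Gamma|=p$, the fixed basis elements give an $F$-basis of its $\tH^0$.

\item[(A2)] An $F[\Gamma]$-module with one vanishing Tate cohomology group is free. Hence a lattice with two consecutive vanishing groups is free. Free $F[\Gamma]$-modules are injective, and every $F[\Gamma]$-module $M$ is the sum of a free module and a module killed by $\sum_{\gamma}\gamma$. The socle of the latter is $\tH^0(\Gamma,M)$, so it is finite-dimensional when this group is.

\item[(A3)] If $\Gamma$ is elementary abelian and $i>0$, then $H^i(\Gamma,\Lambda)$ is killed by $p$ and embeds in $H^i(\Gamma,F)$. If $\Gamma=(\ZZ/p)^2$, then $H^*(\Gamma,F)$ is free over the polynomial ring $F[u_H,u_{H'}]$, and $\tH^j(\Gamma,\Lambda)\neq0$ for every odd $j$ with $|j|\geq3$.

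\item[(A4)] Let $\Gamma=(\ZZ/p)^2$, and let $M$ be a finite-dimensional $F[\Gamma]$-module such that $\dim H^i(\Gamma,M)$ is bounded. Then $p$ divides $\dim M$. Indeed the rank variety of $M$ has dimension at most $1$, so $M$ is free over some cyclic shifted subgroup \cite{Carl}.

\item[(A5)] For $N^\vee=\Hom_\Lambda(N,\Lambda[1/p]/\Lambda)$, one has $\tH^i(\Gamma,N^\vee)=\tH^{-1-i}(\Gamma,N)^\vee$.

\item[(A6)] (Herbrand) Let $\Gamma$ have order $p$ and let $N$ be a lattice. The trace of a generator on $N$ is the length of $\tH^0(\Gamma,N)$ minus the length of $H^1(\Gamma,N)$. It is congruent to the rank of $N$ modulo $p$.
\end{itemize}

\end{document}
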